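\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\rL}{\mathrm L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\mob}{\mathsf m}
\newcommand{\tv}{\mathsf T}
\newcommand{\Hin}{H^2_{\rm in}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\frac{d}{dt}}

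\begin{document}
\title[Amphiphilic bilayers up to self-contact]{Amphiphilic Bilayers: Optimal Radius of Attraction and Stability up to Self-Contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bilayers of width $\e\ll1$ under the mass-preserving $L^2$ gradient flow of the strong functionalized Cahn--Hilliard energy in two dimensions. Chen and Promislow showed that an orbit starting within $\e^{5/2}$ of a bilayer stays $O(\e^{5/2})$-close to the bilayer manifold while its interface is a small perturbation of a base curve. We prove that the manifold exponentially attracts a neighborhood of radius $\delta\e$, and that this power of $\e$ is optimal. There is no base curve, and the bulk density may be far from equilibrium, provided the pearling stability condition holds. The estimate lasts until the interface nearly touches itself or its curvature reaches order $\e^{-1/2}$. If the initial length is at least the equilibrium length minus $O(\e^{1/2})$, the second alternative does not occur. The interface then follows curve shortening on the time scale $\e^{-3}$ and the length-preserving elastic flow on the time scale $\e^{-4}$. When the elastic flow and its limiting circle are embedded, the bilayer is stable for all time.
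\end{abstract}
\maketitle

\section{Introduction}

The functionalized Cahn--Hilliard (FCH) energy of \cite{GHPY} describes amphiphilic molecules in a solvent. On a periodic square $\Omega$ of side $D$, its strong scaling is
\[
\mathcal F(u)=\int_\Omega\frac\e2\Big(\Delta u-\frac{W'(u)}{\e^2}\Big)^2-\Big(\frac{\eta_1}2|\nabla u|^2+\frac{\eta_2}{\e^2}W(u)\Big)\,dx .
\]
Here $\eta_1>0$, $\eta_2\in\R$, and $W$ is a smooth tilted double well: $W'$ has exactly three zeros, all simple, and the minima $b_-<b_+$ satisfy $W(b_-)=0>W(b_+)$. We translate $u$ so that $b_-=0$. With $F=\e^3\,\delta\mathcal F/\delta u$, and with $\Pi_0$ the projection that removes the mean, the mass-preserving gradient flow is
\begin{equation}\label{flow}
\p_tu=-\Pi_0F(u),\qquad \int_\Omega u\,dx=\e M_0 .
\end{equation}
A bilayer $\Phi_\Gamma$ is, to leading order, the homoclinic solution of $\phi''=W'(\phi)$ evaluated at the $\e$-scaled distance to a closed curve $\Gamma$. The mass constraint ties its bulk density $\sigma$ to the length $|\Gamma|$, and the equilibrium density $\sigma_*$ corresponds to a length $L_*$. Perturbations are measured in the norm $\|v\|_{\Hin}=\|v\|_{L^2}+\e^2\|v\|_{H^2}$. Two families of perturbations relax slowly: meander modes, which displace the curve, and pearling modes, which modulate the thickness.

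The main theorem of Chen and Promislow \cite{CP1} treats data within $\e^{5/2}$ of a bilayer, with $|\sigma-\sigma_*|$ small, under a pearling stability condition. The orbit stays within $O(\e^{5/2})$ of the bilayers while the interface remains $C^1$-close to a base curve and satisfies bounds on its curvature. The residence time guaranteed there is of order one. In \cite{CP2} the same authors take nearly circular data with $|\sigma-\sigma_*|\lesssim\delta\e^{1/2}$, prove convergence to a circular equilibrium, and identify the normal velocity. These appear to be the strongest nonlinear results for \eqref{flow}. The pearling condition comes from the spectral analysis in \cite{DHPW,KP}, and the interfacial motion was derived formally in \cite{CKP}. For related fourth-order phase-field models, the Willmore flow and its volume-preserving version are obtained in \cite{FL,C}.

We improve the theorem of \cite{CP1} in three ways.

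\emph{The radius.} If $r_0=\|u_0-\Phi_{\Gamma_0}\|_{\Hin}\le\delta\e$, Theorem~\ref{main} produces curves $\Gamma(t)$, with curvature $\kappa$, for which
\[
\|u(t)-\Phi_{\Gamma(t)}\|_{\Hin}\le Ce^{-c\e t}r_0+C\e^{5/2}\Big(1+\sup_{[0,t]}\|\kappa\|_\infty\Big)^2 .
\]
Proposition~\ref{sharp} shows that this fails for the radius $A\e$ when $A$ is large.

\emph{The range.} There is no base curve, and $\sigma-\sigma_*$ need not be small. The pearling condition is needed only at the initial density and at $\sigma_*$. The estimate holds until the curvature reaches $\delta\e^{-1/2}$, or two separate arcs come within $5\e\log^2\e$ of each other.

\emph{The boundary.} For an arbitrary smooth embedded curve with $|\Gamma_0|\ge L_*-O(\e^{1/2})$, Theorem~\ref{contact} shows that self-contact is the only exit. It identifies the sharp interface limit up to the first contact of the limit flow, and gives stability for all time when there is no contact.

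Two matters are left open. For shorter curves, which lengthen by moving against curvature, we do not exclude the exit through curvature of order $\e^{-1/2}$. Also, our global orbits become nearly circular, but we do not prove convergence to a single equilibrium, which \cite{CP2} does for its data.

At the radius $\delta\e$ the $O(\e)$ damping of the pearling modes cannot control the nonlinearity. We use instead their diffusion along the curve, for which cubic terms are critical in $L^2$, and we remove the quadratic terms by a normal form. This is in the spirit of diffusive stability theory \cite{S}. The meander modes enter through a shift of the profile, as for planar fronts \cite{K}. A normal form for stationary pearled bilayers appears in \cite{PW}. We do not obtain $\Gamma(t)$ by projecting $u$. It solves its own parabolic equation with a weak feedback from $u$, a device familiar from data assimilation \cite{AOT}. The profile expansion follows \cite{CP1}, and the curvature estimates are of the type in \cite{DKS}. No estimate from \cite{CP1,CP2} is used.

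Section~\ref{s:coord} introduces coordinates and admissible interfaces. Section~\ref{s:profile} constructs the bilayer manifold. Section~\ref{s:slow} gives the normal form and the coercivity of the fast modes. Section~\ref{s:stab} proves the main theorem, Section~\ref{s:contact} extends it to self-contact, and Section~\ref{s:sharp} proves optimality of the radius.

\subsection{Notation}
Constants $C,c>0$, and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, depend only on $W,\eta_1,\eta_2,\Omega,M_0$ and the interval $\cI$ in \eqref{PSC}. Subscripts indicate further dependence. Three small parameters are chosen in the order $\delta_1$, $\delta$, $\e_0$, and always $\e<\e_0$. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the $L^2$ norm and product on the natural domain of a function, and $\eta_d=\eta_1-\eta_2$.

\section{Coordinates and admissible interfaces}\label{s:coord}

\subsection{Inner variables and the pearling condition}
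Let $\phi>0$ be the even homoclinic solution of $\phi''=W'(\phi)$, and put
\[
\rL=-\p_z^2+W''(\phi),\quad \alpha=W''(0),\quad m_0=\int_\R\phi,\quad m_1=\|\phi'\|.
\]
By Sturm--Liouville theory $\rL$ has one negative eigenvalue $\lambda_0=-\xi_0^2$, with an even normalized eigenfunction $\psi$. Its kernel is spanned by $\phi'$, and the rest of its spectrum is positive and bounded away from zero. We have
\begin{equation}\label{ids}
\rL(z\phi')=-2\phi'',\qquad \rL\phi''=-W'''(\phi)\phi'^2,\qquad W(\phi)=\tfrac12\phi'^2 .
\end{equation}
Let $\mathcal S$ denote the smooth functions of $z$ that decay exponentially with all derivatives. Then $\rL^{-1}$ acts on the functions in $\mathcal S+\R$ that are orthogonal to $\phi'$, and it preserves parity. Define
\[
S_1=\int_\R W'''(\phi)\psi^2\,\rL^{-1}1,\quad \sigma_*=-\frac{(\eta_1+\eta_2)m_1^2}{2m_0},\quad \sigma_0(L)=\frac{\alpha^2(M_0-m_0L)}{|\Omega|},
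\]
and define $L_*$ by $\sigma_0(L_*)=\sigma_*$. Throughout, $\cI\subset(0,\infty)$ is a compact interval containing $L_*$ on which the \emph{pearling stability condition} holds:
\begin{equation}\label{PSC}
\sigma_0(L)S_1+\eta_d\lambda_0>0\qquad(L\in\cI).
\end{equation}
This is affine in $L$. At $L=L_*$ it is the hypothesis of \cite{CP1}.

In the proofs we rescale space to the torus $\T=\Omega/\e$, so that $\|v\|_{\Hin}\sim\e\|v\|_{H^2(\T)}$. With $\mu(u)=-\Delta u+W'(u)$ and $\cL_u=-\Delta+W''(u)$,
\begin{gather*}
F(u)=\cL_u\mu(u)-\e\eta_1\mu(u)+\e\eta_dW'(u),\\
E(u):=\e\mathcal F(u)=\int_\T\tfrac12\mu(u)^2-\e\big(\tfrac{\eta_1}2|\nabla u|^2+\eta_2W(u)\big).
\end{gather*}
The flow is semilinear and locally well posed in $H^2$. It continues while the $H^2$ norm is bounded, and $\ddt E=-\|u_t\|^2$.

\subsection{Interfaces and dressings}
An \emph{interface} $\Gamma$ is a smooth closed plane curve whose image in $\Omega$ is embedded. Its arc length $s$, curvature $\kappa$ and length $|\Gamma|$ always refer to the original variables. So does $\gap(\Gamma)$, the least distance in $\Omega$ between two points whose distance along $\Gamma$ is at least $\e^{1/2}$. The inner quantities are $y=s/\e$, $k=\e\kappa$, $\ell=|\Gamma|/\e$, and
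\[
\omega=\e+\|k\|_\infty,\quad \beta=\e^{1/2}+\|k\|,\quad \Theta_j=\|\p_y^jk\|=\e^{j+1/2}\|\p_s^j\kappa\|,\quad\Theta=\Theta_2+\Theta_4 .
\]
Put $R=\log^2\e$.

\begin{defn}
The class $\cG$ of admissible interfaces is defined by
\[
\|k\|_\infty\le\delta_1\e^{1/2},\qquad\Theta\le\delta_1\e,\qquad\dist(|\Gamma|,\cI)\le\delta_1,\qquad\gap(\Gamma)\ge5\e R .
\]
\end{defn}

On $\cG$ we have $\ell\sim\e^{-1}$, and interpolation gives
\begin{equation}\label{basic}
\beta\lesssim\e^{-1/2}\omega\lesssim\delta_1,\quad \|k\|_{W^{2,\infty}}\lesssim\omega,\quad\|k\|_{H^4}\lesssim\beta,\quad \omega^4\lesssim\e^2\beta^4+\beta^3\Theta_2 .
\end{equation}
We also use the Gagliardo--Nirenberg product estimate, whose constant does not depend on the period:
\begin{equation}\label{GN}
\Big\|\prod_i\p_y^{j_i}f_i\Big\|\lesssim\sum_i\|\p_y^jf_i\|\prod_{l\ne i}\|f_l\|_\infty,\qquad j=\sum_ij_i .
\end{equation}

\begin{lemma}\label{noexit}
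Let $\Gamma'$ be a fixed interface. If $\Gamma\in\cG$ lies in a sufficiently small $C^1$ neighborhood of $\Gamma'$ and $\|\kappa\|\le A$, then $\|\kappa\|_\infty\le C_A\e^{-3/8}$ and $\gap(\Gamma)\ge c_{\Gamma'}\e^{1/2}$. The curvature bound needs only $\|\kappa\|\le A$.
\end{lemma}
\begin{proof}
The first bound is the last inequality in \eqref{basic}. The second holds because the ratio of chord to arc is bounded below on a $C^1$ neighborhood of an embedded curve.
\end{proof}

Parameterize the rescaled curve by $\gamma(y)$, with unit normal $n$ and $\gamma_{yy}=kn$. For $\Gamma\in\cG$ the map $x=\gamma(y)+zn(y)$ is injective on $|z|\le2R$. Indeed, the gap separates normal segments with $|y-y'|\ge\e^{-1/2}$, and on shorter arcs $(x-\gamma)\cdot\gamma_y$ is strictly decreasing in $y$. In these coordinates
\[
dx=J\,dy\,dz,\qquad \Delta=\p_z^2-\frac kJ\p_z+\frac1J\p_y\frac1J\p_y,\qquad J=1-kz .
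\]
Let $\Delta_0=\p_y^2+\p_z^2$ and $\ip\cdot\cdot_0$ be the flat Laplacian and product on the cylinder $(\R/\ell\mathbb Z)\times\R$. Let $H^j_\nu$ carry the weight $e^{\nu|z|}$, for a fixed small $\nu>0$.

Fix an even cutoff $\chi$ equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. A function $f$ on the cylinder with far-field value $f^\infty$ is \emph{dressed} to the function $f^\infty+\chi(z/R)(f-f^\infty)$ on $\T$, which we also call $f$. The cutoff errors are smaller than any power of $\e$, so \eqref{basic} gives
\begin{equation}\label{transfer}
|\ip fg-\ip fg_0|\lesssim\omega\|f\|_{H^0_\nu}\|g\|_{H^0_\nu},\qquad\|\Delta f-\Delta_0f\|\lesssim\omega\|f\|_{H^2_\nu}.
\end{equation}

\subsection{Moving interfaces}
Moving curves are parameterized with constant speed by $y/\ell\in\R/\mathbb Z$. We write $V$ for the normal velocity and $\tv$ for the tangential velocity, normalized to have mean zero. Then
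\begin{equation}\label{kin1}
\dot\ell=-\int kV,\qquad \ddt\frac{\|k\|^2}2=\int\big(k_{yy}+\tfrac12k^3\big)V,\qquad\tv_y=kV+\dot\ell/\ell .
\end{equation}
In particular $\|\tv\|_\infty\lesssim\beta\|V\|$. At a fixed point of $\T$,
\begin{equation}\label{kin2}
z_t=-V,\qquad\ell\,\p_t(y/\ell)=-\tv+\frac{zV_y}J,\qquad k_t=V_{yy}+k^2V+\frac{zk_yV_y}J .
\end{equation}

\section{Bilayer profiles and the bilayer manifold}\label{s:profile}

We seek a profile
\begin{equation}\label{Phi}
\Phi=\phi+\e\phi_{10}+\e^2\phi_{20}+\e k\phi_{11}+k^2\phi_{02},
\end{equation}
where $\phi_{ij}(z;\sigma)$ has the parity of $j$. Assign degree one to $\e$, to $k$, and to each derivative of $k$. The function $F(\Phi)$ is a polynomial in $k_y,\dots,\p_y^4k$ with coefficients smooth in $(z,\e,k,\sigma)$, and each monomial carries $0$, $2$ or $4$ derivatives in total. We Taylor expand the coefficients in $(\e,k)$. Once the far-field value $F^\infty=F(\Phi^\infty)$ is subtracted, all coefficients and remainders decay exponentially in $z$. By the symmetry $(z,k)\mapsto(-z,-k)$, a term of degree $j$ in $k$ and its derivatives has a coefficient with the parity of $j$.

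Set $\mu_1=\sigma\rL^{-1}1+\frac{\eta_d}2z\phi'$ and $\phi_{10}=\rL^{-1}\mu_1$, so that $\rL\mu_1+\eta_dW'(\phi)=\sigma$ and $\phi_{10}^\infty=\sigma/\alpha^2$. Then
\begin{gather}
\mu(\Phi)=\e\mu_1+k\phi'+O(\omega^2)\quad\text{in }L^\infty,\label{muPhi}\\
F(\Phi)=\e\sigma-k_{yy}\phi'+\sum_{i+j=2}\e^ik^j(\rL^2\phi_{ij}+g_{ij})+\cdots.\notag
\end{gather}
The omitted terms have degree at least three, or have degree two and contain derivatives. The function $g_{20}\in\mathcal S+\R$ is even and determined by $\phi_{10}$, and
\[
g_{11}=\rL\phi_{10}'+\mu_1'+W'''(\phi)\phi_{10}\phi'-\eta_1\phi',\qquad g_{02}=-\phi''.
\]
By \eqref{ids},
\[
\int g_{11}\phi'=-2\int\mu_1\phi''-\eta_1m_1^2=\int(\sigma-\eta_dW'(\phi))z\phi'-\eta_1m_1^2=m_0(\sigma_*-\sigma).
\]
With $p_1(\sigma)=m_0(\sigma_*-\sigma)/m_1^2$ we may therefore define
\[
\phi_{20}=-\rL^{-2}g_{20},\qquad\phi_{11}=\rL^{-2}(p_1\phi'-g_{11}),\qquad\phi_{02}=-\tfrac12\rL^{-1}(z\phi').
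\]
The $k^2$ coefficient of $\mu(\Phi)$ is now $\frac12z\phi'$. Modulo the range of $\rL$, the $k^3$ coefficient of $F(\Phi)$ is $(\frac12z\phi')'+z\phi''+W'''(\phi)\phi_{02}\phi'$. Its product with $\phi'$ equals
\begin{equation}\label{half}
\big(\tfrac14-\tfrac12-\tfrac14\big)m_1^2=-\tfrac12m_1^2 .
\end{equation}

By parity, the mass constraint for the dressing of \eqref{Phi} reads
\begin{equation}\label{mass}
|\Omega|\big(\sigma/\alpha^2+\e a_1\big)+|\Gamma|\big(m_0+\e a_2\big)+\e a_3\|k\|^2=M_0,
\end{equation}
where the $a_i$ are smooth functions of $\sigma$, uniformly in $\e$. For $\Gamma\in\cG$ this determines $\sigma=\sigma_0(|\Gamma|)+O(\e)$.

\begin{defn}
The bilayer $\Phi_\Gamma$ is the dressing of \eqref{Phi} with this value of $\sigma$. The bilayer manifold is $\mathcal M=\{\Phi_\Gamma:\Gamma\in\cG\}$.
\end{defn}

Let $\bar\sigma(\ell)$ solve \eqref{mass} with the term $\e a_3\|k\|^2$ dropped, so that $|\sigma-\bar\sigma|\lesssim\e\beta^2$. For functions $p_2,p_3$ to be chosen, define
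\begin{equation}\label{V0}
V_0=\mob\big(-k_{yy}-\tfrac12k^3+Pk\big),\quad P=\e p_1(\bar\sigma)+\e^2p_2(\bar\sigma),\quad\mob=1+\e p_3(\bar\sigma).
\end{equation}

\begin{lemma}[Residual]\label{resid}
There are smooth $p_2,p_3$ with the following property. If $\Gamma(t)\in\cG$ moves with normal velocity $V=V_0+\e H$, and $\Phi=\Phi_{\Gamma(t)}$, then
\[
\cR:=\Phi_t+F(\Phi)-\Phi_t^\infty-F^\infty=-\e H\phi'+\cR_1+\cR_2,\qquad\cR_1=\sum_{i=1}^7r_i(y)f_i(z;\sigma),
\]
where $f_i\in\mathcal S$, $\int f_i\phi'=0$, and
\[
\|r_i\|\lesssim\omega^2\beta+\omega\Theta_2,\qquad \|\p_y^2r_i\|+\|\cR_2\|\lesssim\omega^3\beta+\omega^2\Theta_2+\omega\Theta_4+\e\omega\|H\|_{H^2}.
\]
Moreover $\|F(\Phi_\Gamma)-F^\infty\|\lesssim\e$ for all $\Gamma\in\cG$.
\end{lemma}
\begin{proof}
Take for the $r_i$ the monomials $\e^3$, $\e k^2$, $kk_{yy}$, $k_y^2$, $k^3$, $\e k_{yy}$, $\e^2k$. Their bounds follow from \eqref{GN}. Write $\equiv$ for equality up to terms that obey the bound claimed for $\cR_2$. By \eqref{GN} these include all terms of degree at least four, terms of degree three with derivatives, and terms of degree two with four derivatives. Thus
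\[
F(\Phi)-F^\infty\equiv(\e p_1(\sigma)k-k_{yy})\phi'+\sum_ir_i\tilde f_i,\qquad\tilde f_i\in\mathcal S,
\]
which also proves the last assertion. By \eqref{kin2},
\[
\Phi_t=-V\Phi_z+(\e\phi_{11}+2k\phi_{02})k_t+\dot\sigma\,\p_\sigma\Phi .
\]
The middle term is $\equiv0$. From \eqref{mass} and \eqref{kin1} we get $|\dot\sigma|\lesssim\e\beta\|V\|$. The decaying part of the last term therefore has norm $\lesssim\e^{3/2}\beta\|V\|\lesssim\e\omega\|V\|$, and is $\equiv0$. Replacing $\bar\sigma$ by $\sigma$ changes $V_0$ by $O(\e^2\beta^3)=O(\omega^3\beta)$ in $L^2$. Hence
\[
\Phi_t-\Phi_t^\infty\equiv-\e H\phi'+(k_{yy}-\e p_1k)(\phi'+\e\phi_{10}'+\e p_3\phi')+\big(\tfrac12k^3-\e^2p_2k\big)\phi' .
\]
In the sum the terms $k_{yy}\phi'$ and $\e p_1k\phi'$ cancel. The first four $f_i$ are even. The coefficient of $k^3$ is orthogonal to $\phi'$ by \eqref{half}. Choose $p_3$ to make the coefficient of $\e k_{yy}$ orthogonal to $\phi'$, and then $p_2$ to do the same for $\e^2k$.
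\end{proof}

Put $d=|\Gamma|-L_*$ and $c_*=\alpha^2m_0^2/(m_1^2|\Omega|)$. Then $P=\e c_*d+O(\e^2)$. The reduced energy is
\begin{equation}\label{redE}
\cE(\Gamma)=\tfrac12\|k\|^2+\int_{L_*/\e}^{\ell}P(\ell')\,d\ell'=\tfrac12\|k\|^2+\tfrac{c_*}2d^2+O(\e|d|).
\end{equation}
It satisfies $\cE+\e\sim\beta^2+d^2$. When $V=V_0+\e H$, \eqref{kin1} gives
\begin{equation}\label{dredE}
\ddt\cE=-\mob^{-1}\ip{V_0}V\le-\tfrac12\|V_0\|^2+C\e^2\|H\|^2 .
\end{equation}

\begin{lemma}[Energy]\label{energy}
There is a number $E_*=E_*(\e)$ such that, for $\Gamma\in\cG$ and $v$ of mean zero with $\|v\|_{H^2}\le1$,
\[
\big|E(\Phi_\Gamma+v)-E_*-m_1^2\cE(\Gamma)\big|\lesssim\|v\|_{H^2}^2+\e^{1/2}(\cE(\Gamma)+\e).
\]
\end{lemma}
\begin{proof}
The last assertion of Lemma~\ref{resid} gives $|E(\Phi+v)-E(\Phi)|\lesssim\e\|v\|+\|v\|_{H^2}^2$, so we may take $v=0$. Since the mass is fixed, we may replace $E(\Phi)$ by $E(\Phi)-\e\sigma_*\int\Phi$. The far-field value of the new density has $\sigma$-derivative
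\[
(F^\infty-\e\sigma_*)\p_\sigma\Phi^\infty=\e^2(\sigma-\sigma_*)/\alpha^2+O(\e^3).
\]
Its integral over $\T$ is thus a constant plus $\frac12m_1^2c_*d^2+O(\e|d|+\e^2)$.

Expand the rest of the density and integrate in $z$. The term of degree one is $-\e(\frac{\eta_1+\eta_2}2m_1^2+\sigma_*m_0)=0$. By parity the terms of degree two are $\frac12m_1^2k^2+\e^2e_2(\sigma)$, with $e_2$ smooth, and $\ell\e^2e_2(\sigma)$ is a constant plus $O(\e|d|+\e^2)$. The higher terms contribute $O(\omega\beta^2)$. All the errors are $O(\e^{1/2}(\beta^2+d^2))$.
\end{proof}

\section{Slow modes, normal form and coercivity}\label{s:slow}

\subsection{The slow space}
Fix a reference length $\ell_0$ with $|\ell/\ell_0-1|\le1/100$. Let $\cX$ be the space of pairs $X=(H,a)$ of real trigonometric polynomials in the modes $e^{2\pi ijy/\ell}$, where
\[
|2\pi j/\ell_0|\le\xi_0/10\ \text{ for }H,\qquad\big||2\pi j/\ell_0|-\xi_0\big|\le\xi_0/10\ \text{ for }a .
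\]
In terms of the true frequency $\xi=2\pi j/\ell$, the two bands contain all modes within $\xi_0/12$ of $0$ and of $\pm\xi_0$ respectively, and only modes within $\xi_0/8$. Define
\[
\iota X=-H\phi'+a\psi,\qquad\|X\|^2=m_1^2\|H\|^2+\|a\|^2,\qquad\Lambda X=(-H_{yy},\Lambda_0a),
\]
where $\Lambda_0=-\p_y^2-\xi_0^2$. Write $\mu^0$ and $\cL^0_u$ for $\mu$ and $\cL_u$ with $\Delta_0$ in place of $\Delta$. Then $\iota$ is an isometry into $L^2$ of the cylinder, and $\cL^0_\phi\iota=\iota\Lambda$.

By Bernstein's inequalities, $\p_y$ is bounded in each $L^p$ on these polynomials, and their $L^\infty$ norms are controlled by their $L^2$ norms, uniformly in $\ell$. We use this freely. With $\cD_X^2=\|\Lambda X\|^2+\e\|X\|^2$ and $\mathfrak a=\|a\|_\infty+\|H_y\|$ we have
\begin{equation}\label{agmon}
\mathfrak a^2\lesssim\|X\|\,\cD_X .
\end{equation}
Indeed $\|H_y\|^2\le\|H\|\|H_{yy}\|$. For $\varpi=\cD_X/\|X\|\ge\ell^{-1}$, Cauchy--Schwarz gives
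\[
\|a\|_\infty^2\lesssim\frac1\ell\sum_\xi\frac{\varpi^2\|a\|^2+\|\Lambda_0a\|^2}{\varpi^2+(|\xi|-\xi_0)^2}\lesssim\frac{\cD_X^2}\varpi .
\]

\subsection{The normal form}
The frequencies of $a^2$ lie within $\xi_0/4$ of $0$ or $\pm2\xi_0$. Near this set $\rL+\xi^2$ is invertible on even functions, smoothly in $\xi$. We can therefore define a function $q(a)$, even in $z$, by
\[
\cL^0_\phi\,q(a)=-\tfrac12W'''(\phi)\psi^2a^2 .
\]
It is the convolution in $y$ of $a^2$ with a smooth kernel that decays rapidly in $y$ and exponentially in $z$, so it obeys the same $L^p$ bounds as $a^2$. Set
\begin{equation}\label{ansatz}
U=\phi+a\psi+q(a)+H_ya_y\,z\psi,\qquad\cV(X)(y,z)=U(y,z-H(y))-\phi(z).
\end{equation}
The last term of $U$ rotates the pearls with the interface. We have $\cV(0)=0$ and $\cV'(0)=\iota$. For $\|X\|\le1$, the derivatives $\cV'(X)$ and $\cV''(X)$ are uniformly bounded as maps into each $H^j_\nu$, and $\cV''(X)$ is also bounded into $L^1$. In particular
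\begin{equation}\label{quad}
\cV(X)-\iota X\ \text{ and }\ \cV'(X)X-\iota X\ \text{ are }O(\|X\|^2)\text{ in }H^2_\nu\text{ and in }L^1 .
\end{equation}

\begin{lemma}\label{nf}
For $\|X\|\le1$ define $G$ and $\tilde G$ by
\[
\mu^0(\phi+\cV(X))=\iota\Lambda X+G,\qquad\cL^0_{\phi+\cV(X)}\cV'(X)X=\iota\Lambda X+\tilde G .
\]
Then, with $\tilde G^{\rm odd}$ the part of $\tilde G$ that is odd in $z$,
\begin{equation}\label{good}
\|G\|+\|\tilde G\|+\|\tilde G^{\rm odd}\|_{L^1}\lesssim\|X\|\cD_X .
\end{equation}
Moreover, for $Z\in\cX$,
\begin{equation}\label{metric}
|\ip{\cV'(X)X}{\cV'(X)Z}_0-\ip XZ|\lesssim\|X\|^2\cD_X\|Z\| .
\end{equation}
\end{lemma}
\begin{proof}
Use the variable $\zeta=z-H(y)$, in which $\p_y$ becomes $\p_y-H_y\p_\zeta$. With all profiles evaluated at $\zeta$, and $\tilde U=U-\phi$,
\[
\mu^0=\cL^0_\phi\tilde U+\big[W'(U)-W'(\phi)-W''(\phi)\tilde U\big]+2H_yU_{y\zeta}+H_{yy}U_\zeta-H_y^2U_{\zeta\zeta}.
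\]
Since $\rL(z\psi)=\lambda_0z\psi-2\psi'$, the term $2H_ya_y\psi'$ in $2H_yU_{y\zeta}$ cancels. We obtain $\mu^0=\iota\Lambda X+G_2+G_3$, where
\begin{align*}
G_2&=\big(H_y\Lambda_0a_y-2H_{yy}a_{yy}-H_{yyy}a_y\big)\zeta\psi+H_{yy}\tilde U_\zeta-H_y^2U_{\zeta\zeta},\\
G_3&=2H_y(\tilde U-a\psi)_{y\zeta}+W'(U)-W'(\phi)-W''(\phi)\tilde U-\tfrac12W'''(\phi)\psi^2a^2 .
\end{align*}
Each term of $G_2$ is $O(\|X\|\cD_X)$ in $L^1$ and in $L^2$. The function $G_3$ is at least cubic in $(a,H_y)$, so $\|G_3\|\lesssim\mathfrak a^2\|X\|$. Let $G_3^0$ be its value for $H=0$, which is even in $\zeta$. Every term of $G_3-G_3^0$ has a factor $H_y$, so this difference is $O(\|H_y\|\,\mathfrak a\|X\|)=O(\mathfrak a^2\|X\|)$ in $L^1$.

Replacing $\zeta$ by $z$ in $\iota\Lambda X$ and $G_3^0$ costs $O(\|H\|(\cD_X+\mathfrak a^2\|X\|))$ in $L^1$ and $L^2$. By \eqref{agmon}, $\|G\|+\|G^{\rm odd}\|_{L^1}\lesssim\|X\|\cD_X$. Finally $\tilde G=\p_\theta G(\theta X)|_{\theta=1}$. This derivative reproduces the factors in each term or adds a further factor of $X$, so the same bounds hold for $\tilde G$.

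The shift preserves $\ip\cdot\cdot_0$. In the variable $\zeta$, for $Z=(h,b)$,
\[
\cV'(X)Z=\iota Z+BZ+O(\mathfrak a^2\|Z\|),\qquad BZ=q'(a)b-ha\psi'+(h_ya_y+H_yb_y)\zeta\psi ,
\]
and $\|BZ\|\lesssim\mathfrak a\|Z\|$. The even part of $BZ$ has no frequency in the band of $a$, and the odd part has none in the band of $H$. So the ranges of $B$ and $\iota$ are orthogonal, and the left side of \eqref{metric} is $O(\mathfrak a^2\|X\|\|Z\|)$.
\end{proof}

\subsection{Projection and coercivity}
Let $\Psi(X)$ be the dressing of $\cV(X)$ along $\Gamma\in\cG$, and let $\Phi=\Phi_\Gamma$.

\begin{lemma}\label{proj}
If $\delta_1$ is small, each $v$ with $\|v\|_{H^2}\le\delta_1$ has a unique decomposition with $X$ small,
\begin{equation}\label{decomp}
v=\Psi(X)+w,\qquad\ip w{\Psi'(X)Z}=0\quad(Z\in\cX).
\end{equation}
It satisfies $\|X\|+\|w\|_{H^2}\sim\|v\|_{H^2}$ and $\|X\|^2+\|w\|^2=(1+O(\delta_1))\|v\|^2$. Moreover
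\begin{equation}\label{coer}
\|\iota\Lambda X+\cL_\Phi w\|\sim\|\Lambda X\|+\|w\|_{H^2}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{transfer} and the bounds on $\cV''$, the map $X\mapsto X+\Psi'(X)^*(v-\Psi(X))$ has derivative $O(\delta_1)$ on a ball of radius $C\delta_1$, and its value at $0$ is $O(\|v\|)$. Its fixed point gives \eqref{decomp}, and \eqref{quad} gives the norm relations. Also
\begin{equation}\label{almost}
|\ip w{\iota Z}|\lesssim\delta_1\|w\|\|Z\| .
\end{equation}

On the cylinder, $\cL^0_\phi$ commutes with the orthogonal projection $\Pi$ onto $\iota\cX$. By the choice of the bands, its spectrum on the complement is bounded away from zero. Hence $\|f\|_{H^2}\lesssim\|\cL^0_\phi f\|+\|\Pi f\|$. Apply this to $f=\chi(2z/R)w$. On the support of $f$ the difference $\cL_\Phi-\cL^0_\phi$ is $O(\omega R)$ from $H^2$ to $L^2$, and $\|\Pi f\|\lesssim\delta_1\|w\|$ by \eqref{almost}. On the support of $w-f$ we have $\cL_\Phi=-\Delta+\alpha+O(\e)$. Commutators with the cutoff are $O(1/R)$. Adding the two pieces gives $\|w\|_{H^2}\lesssim\|\cL_\Phi w\|$. Finally, by \eqref{transfer} and \eqref{almost},
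\[
\ip{\iota\Lambda X}{\cL_\Phi w}=\ip{\iota\Lambda^2X}w+O(\omega\|\Lambda X\|\|w\|)=O(\delta_1\|\Lambda X\|\|w\|).\qedhere
\]
\end{proof}

\section{Orbital stability and attraction}\label{s:stab}

\subsection{Decomposition of the flow}
Let $u$ solve \eqref{flow}. Given $\Gamma(t)$, we decompose $v=u-\Phi_{\Gamma(t)}$ by \eqref{decomp}, with $X=(H,a)$. We let the interface move with normal velocity
\begin{equation}\label{law}
V=V_0+\e H .
\end{equation}
The function $H$ is a trigonometric polynomial whose coefficients are continuous in $t$ and locally Lipschitz in $\gamma\in H^6$. So \eqref{law} is an elastic flow with coefficients depending on the length and a forcing of finite rank. The usual contraction argument gives a local solution, smooth in $y$, which continues while
\begin{equation}\label{apriori}
\Gamma(t)\in\cG,\qquad\rho(t):=\|v(t)\|_{H^2}\le\delta_1 .
\end{equation}
We assume \eqref{apriori} until Section~\ref{ss:main}. It implies $\|V\|_{H^2}\lesssim\delta_1\e$. Put
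\[
\cN=\|X\|^2+\|w\|^2,\qquad\cD^2=\cD_X^2+\|w\|_{H^2}^2,
\]
and note that
\begin{equation}\label{small}
\e^{1/2}\rho\lesssim\cD,\qquad\omega\rho\lesssim\delta_1\cD .
\end{equation}

We start with $\ell_0=\ell(0)$, and reset $\ell_0$ to $\ell$ whenever $|\ell/\ell_0-1|$ reaches $1/100$. A reset leaves $\Gamma$ and $v$ unchanged, and multiplies $\cN$ by at most $2$. Since $|\dot\ell|\lesssim\delta_1\e$, resets are at least $2\e^{-2}$ apart. The differential inequalities below hold between resets. We apply Gronwall's lemma to $\cN$ only with decay rates at least $\e^2$, so the resets at worst halve the rate and double the constant.

\subsection{Energy estimate for the perturbation}

\begin{prop}\label{lyap}
If $\delta_1$ is small, then
\[
\ddt\cN+c\cD^2\lesssim S^2,\qquad S:=\omega^2\beta+\omega\Theta_2+\e^{-1/2}\omega\Theta_4 .
\]
\end{prop}
\begin{proof}
Since $\Phi$ has constant mass, $v$ has mean zero. With $\tilde\mu=\mu(u)-\mu(\Phi)$,
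\begin{equation}\label{veq}
\begin{gathered}
v_t=-\cL_u\tilde\mu-\mathcal B-\cR+\bar F,\\
\mathcal B=(W''(u)-W''(\Phi))\mu(\Phi)+\e\eta_d(W'(u)-W'(\Phi))-\e\eta_1\tilde\mu,
\end{gathered}
\end{equation}
where $\bar F$ is the mean of $\cL_u\tilde\mu+\mathcal B+\cR$. Lemma~\ref{resid} gives
\begin{equation}\label{Rbd}
\|\cR\|\lesssim\e\rho+\omega^2\beta+\omega\Theta\lesssim\min\{\delta_1\e,\ \cD+S\}.
\end{equation}
Since $\Delta\tilde\mu$ has mean zero and $|\T|\sim\e^{-2}$, we have $|\bar F|\lesssim\e(\rho+\|\cR\|)$. We test \eqref{veq} with $Y=\Psi'(X)X+w$. By \eqref{quad}, both $v$ and $Y$ equal $\iota X+O(\rho^2+\|w\|)$ in $L^2$.

\emph{Step 1: the principal term.} Let $\Xi=\iota\Lambda X+\cL_\Phi w$. Using $\|\Phi-\phi\|_\infty\lesssim\e$, \eqref{transfer} and \eqref{good},
\[
\|\tilde\mu-\Xi\|+\|\cL_uY-\Xi\|\lesssim\rho\cD_X+\omega\rho+\rho\|w\|\lesssim\delta_1\cD .
\]
By \eqref{coer}, $\|\tilde\mu\|\lesssim\cD$ and
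\[
\ip{\cL_u\tilde\mu}Y\ge c\big(\|\Lambda X\|^2+\|w\|_{H^2}^2\big)-C\delta_1\cD^2 .
\]

\emph{Step 2: the term $\mathcal B$.} Insert \eqref{muPhi}. Its remainder and the term $\e\eta_1\tilde\mu$ contribute $O(\omega^2\rho^2+\e\rho\cD)=O(\delta_1\cD^2)$ to $\ip{\mathcal B}Y$. The other terms with a factor $\e$ contribute
\[
\e\ip{Q\,\iota X}{\iota X}_0+O(\delta_1\cD^2),\qquad Q=W'''(\phi)\mu_1+\eta_dW''(\phi).
\]
The function $Q$ is even, so there is no cross term. By \eqref{ids},
\[
\int Q\phi'^2=-\int(\sigma-\eta_d\phi'')\phi''-\eta_d\|\phi''\|^2=0 .
\]
The eigenvalue equation gives $\int W''(\phi)\psi^2=\lambda_0-\|\psi'\|^2$ and $\int W'''(\phi)z\phi'\psi^2=2\|\psi'\|^2$. Hence $\int Q\psi^2=\sigma S_1+\eta_d\lambda_0\ge c$, by \eqref{PSC}.

It remains to bound $\ip{k\phi'}{(W''(u)-W''(\Phi))Y}$. Up to $O(\omega\rho\|w\|+\omega^2\rho^2)$ it equals
\[
\ip{k\phi'}{(\cL^0_{\phi+\cV}-\cL^0_\phi)\cV'(X)X}_0=\ip{k\phi'}{\tilde G}_0+\ip{k_{yy}\phi'}{\cV'(X)X-\iota X}_0 .
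\]
Since $\phi'$ is odd, \eqref{good} and \eqref{quad} bound this by $C(\omega\rho\cD+\Theta_2\rho^2)\lesssim\delta_1\cD^2$. Thus
\[
\ip{\mathcal B}Y\ge c\e\|a\|^2-C\delta_1\cD^2 .
\]

\emph{Step 3: the residual and the mean.} The feedback gives
\[
\ip{-\e H\phi'}Y=\e m_1^2\|H\|^2+O(\delta_1\cD^2).
\]
Next, $|\ip{\cR_2}Y|\lesssim(\e^{1/2}S+\e\omega\rho)\rho\lesssim S\cD+\delta_1\cD^2$. Since $f_i\perp\phi'$, only $a$ contributes to $\ip{\cR_1}{\iota X}_0$. The frequencies of $a$ are bounded away from zero, so
\[
\Big|\int r_ia\Big|\lesssim\|\p_y^2r_i\|\|a\|\lesssim S\cD+\delta_1\cD^2 .
\]
The rest of $\ip{\cR_1}Y$ is at most $C\max_i\|r_i\|(\rho^2+\|w\|+\omega\rho)$, and $\|r_i\|\lesssim\min\{\delta_1\e,S\}$. Finally $\int Y=\int(Y-v)=O(\rho^2)$ by \eqref{quad}, so $\bar F\int Y=O(\delta_1\cD^2)$. For small $\delta_1$, Steps 1--3 yield
\begin{equation}\label{rhs}
\ip{v_t}Y\le-c\cD^2+CS\cD .
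\end{equation}

\emph{Step 4: the time derivative.} Regard $X$ as a function of $y/\ell$. Then $v_t=\Psi'(X)\dot X+\Psi_t+w_t$, where $\Psi_t$ is due to the motion of the coordinates and the change of $\ell$. By \eqref{kin1} and \eqref{kin2},
\[
\|\Psi_t\|\lesssim\delta_1\e\|X\|,\qquad\|\Psi_t'Z\|\lesssim\delta_1\e\|Z\| .
\]
Differentiating \eqref{decomp} gives $|\ip{w_t}{\Psi'(X)Z}|\lesssim\|w\|(\|\dot X\|+\delta_1\e)\|Z\|$.

Test \eqref{veq} with $\Psi'(X)Z$, and move $\cL_u$ onto the test function. Since $|\int\Psi'(X)Z|\lesssim\e^{-1/2}\|Z\|$, the choice $Z=\dot X$ gives
\[
\|\dot X\|\lesssim\|\tilde\mu\|+\omega\rho+\|\cR\|+\e^{-1/2}|\bar F|\lesssim\cD+S .
\]
Now $\ip{v_t}w=\frac12\ddt\|w\|^2+O(\delta_1\e\rho^2)$. By \eqref{metric} and \eqref{transfer},
\[
\ip{v_t}{\Psi'(X)X}=\frac12\ddt\|X\|^2+O\big((\rho^2\cD+\omega\rho+\rho\|w\|)\|\dot X\|+\delta_1\e\rho^2\big).
\]
So $\ip{v_t}Y=\frac12\dot\cN+O(\delta_1\cD(\cD+S))$, and \eqref{rhs} completes the proof.
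\end{proof}

\begin{lemma}\label{H2}
We have $\ddt\|\Delta v\|^2+\|\Delta v\|^2\lesssim\cN+\omega^4\beta^2+\e^2\omega^2$.
\end{lemma}
\begin{proof}
Since $\Phi$ is bounded in $W^{2,\infty}$ and $H^2\subset L^\infty\cap W^{1,4}$, we have $\|F(u)-F(\Phi)-\Delta^2v\|\lesssim\rho$. Testing \eqref{veq} with $\Delta^2v$ gives $\ddt\|\Delta v\|^2+\|\Delta^2v\|^2\lesssim\rho^2+\|\cR\|^2$. Now use $\|\Delta v\|^2\le\|v\|\|\Delta^2v\|$ and \eqref{Rbd}.
\end{proof}

\subsection{Estimates on the interface}

\begin{lemma}\label{curve}
For $j=2,4$ we have $\ddt\Theta_j^2+\Theta_{j+2}^2\lesssim\e^2(\Theta_j^2+\cD^2)$.
\end{lemma}
\begin{proof}
Along the normal motion, $k_t=V_{yy}+k^2V$, $[\p_t,\p_y]=kV\p_y$ and $\p_t\,dy=-kV\,dy$. Hence
\[
\ddt\Theta_j^2=2\ip{\p_y^{j+2}k}{\p_y^jV}+O\Big(\Theta_j\sum_{j_1+j_2+j_3=j}\|\p_y^{j_1}k\,\p_y^{j_2}k\,\p_y^{j_3}V\|\Big).
\]
Since $\omega^2+|P|\lesssim\e$ and $\|\p_y^jH\|\lesssim\cD$, \eqref{GN} gives $\p_y^jV=-\mob\,\p_y^{j+2}k+O(\e\Theta_j+\e\cD)$. Again by \eqref{GN}, $V_0$ contributes $O(\e\Theta_{j+2}+\e^2\Theta_j)$ to the sum. The feedback contributes $O(\e\omega^2\cD+\e\omega\rho\Theta_j)$, which is $O(\e^2\cD)$ by \eqref{small} and $\Theta_j\le\e$. Young's inequality concludes the proof.
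\end{proof}

We combine this with Proposition~\ref{lyap} in two ways. First let $\mathcal Z=\Theta_2^2+\Theta_4^2+C_1\e^2\cN$, with $C_1$ large. Since $S^2\lesssim\e^2\beta^2+\Theta^2$,
\[
\dot{\mathcal Z}+\Theta_4^2+c\e^3\cN\lesssim\e^2\Theta^2+\e^4\beta^2 .
\]
Using $\Theta_2^2\le\beta\Theta_4$ and Young's inequality, we obtain
\begin{equation}\label{Z}
\dot{\mathcal Z}+\e^2\mathcal Z\lesssim\e^4\beta^2 .
\end{equation}
Second, let $\bar\omega$ be a constant with $\omega\le\bar\omega\le\e^{1/2}$ on a time interval. Put $\bar\cN=\cN+C_2\e^{-1}\bar\omega^2\Theta_2^2$, with $C_2$ large. Lemma~\ref{curve} for $j=2$ absorbs the term $\Theta_4$ in $S$, and so
\begin{equation}\label{Nbar}
\ddt\bar\cN+c\e\bar\cN\lesssim\omega^4\beta^2+\bar\omega^2\Theta_2^2 .
\end{equation}

\subsection{Main Theorem}\label{ss:main}
The theorem is stated in the original variables.

\begin{thm}\label{main}
Assume \eqref{PSC}. There are $\delta,\e_0,c,C>0$ such that the following holds for $\e<\e_0$. Let $\Gamma_0$ be an interface with $|\Gamma_0|\in\cI$ and
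\[
\|\kappa\|_\infty<\delta\e^{-1/2},\qquad\gap(\Gamma_0)>5\e\log^2\e,\qquad\e^{3/2}\|\p_s^2\kappa\|+\e^{7/2}\|\p_s^4\kappa\|\le\delta .
\]
Let $u_0$ have mass $\e M_0$, and suppose that
\[
r_0:=\|u_0-\Phi_{\Gamma_0}\|_{\Hin}\le\delta\e .
\]
Then there is $T\in(0,\infty]$ such that the solution of \eqref{flow} and the interfaces $\Gamma(t)\in\cG$ of \eqref{law} exist on $[0,T)$ and have these properties.
\begin{enumerate}
\item[(a)] If $T<\infty$, both extend to $t=T$, and at that time $\|\kappa\|_\infty=\delta\e^{-1/2}$ or $\gap(\Gamma)=5\e\log^2\e$.
\item[(b)] With $K(t)=1+\sup_{[0,t]}\|\kappa\|_\infty$,
\[
\|u(t)-\Phi_{\Gamma(t)}\|_{\Hin}\le Ce^{-c\e t}r_0+C\e^{5/2}K(t)^2 .
\]
\item[(c)] If $\e\|\p_s^2\kappa\|+\e^3\|\p_s^4\kappa\|\le A$ initially, and $\|\kappa\|\le A$ on $[0,t]$, then
\[
\|u(t)-\Phi_{\Gamma(t)}\|_{\Hin}\le C\big(e^{-c\e t}+\e e^{-c\e^2t}\big)r_0+C_A\e^{5/2}.
\]
\item[(d)] If $\Gamma_0$ does not depend on $\e$, then $\e^2T\to\infty$ as $\e\to0$.
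\end{enumerate}
\end{thm}
\begin{proof}
Fix $\delta_1$ as required above, and take $\delta\ll\delta_1$. Let $[0,T)$ be the maximal interval on which \eqref{apriori} holds and neither equality in (a) occurs. There $\beta\lesssim\delta$. Put $r=\rho(0)\sim r_0/\e$.

Fix $t_1<T$, and use \eqref{Nbar} on $[0,t_1]$ with $\bar\omega=\e K(t_1)$. Since $\Theta_2\le\e\le\bar\omega$, its right side is $O(\bar\omega^4)$, and $\bar\cN(0)\lesssim r^2+\bar\omega^4/\e$. Gronwall's lemma and Lemma~\ref{H2} give
\begin{equation}\label{crude}
\rho(t_1)^2\lesssim e^{-c\e t_1}r^2+\e^3K(t_1)^4\lesssim\delta^2(e^{-c\e t_1}+\e).
\end{equation}
This proves (b), and shows that $\rho\lesssim\delta$. From \eqref{Z} we get $\Theta\lesssim\delta\e$.

Since $E$ decreases, Lemma~\ref{energy} and \eqref{redE} give $d(t)^2\le d(t')^2+C\delta^2$ for $t'\le t$. Take $t'=0$ if $d$ has not vanished before $t$, and take a zero of $d$ otherwise. In both cases $|\Gamma(t)|$ is within $C\delta$ of the segment between $|\Gamma_0|$ and $L_*$, which lies in $\cI$. So for small $\delta$ the bounds on $\rho$, $\Theta$ and $|\Gamma|$ in \eqref{apriori} hold with $\delta_1/2$. This proves (a).

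Under the hypotheses of (c), $\beta^2\le C_A\e$. Then \eqref{Z} and \eqref{basic} give
\begin{equation}\label{bddE}
\Theta_2^2\le C\e^2e^{-c\e^2t}r^2+C_A\e^3,\qquad\omega^4\beta^2\le C_A(\e^5+\e^{5/2}\Theta_2).
\end{equation}
With $\bar\omega=\e^{1/2}$, the right side of \eqref{Nbar} is at most $C\e\Theta_2^2+C_A\e^4$. Hence
\begin{equation}\label{fine}
\bar\cN\le C(e^{-c\e t}+\e^2e^{-c\e^2t})r^2+C_A\e^3,
\end{equation}
and Lemma~\ref{H2} gives (c).

For (d), \eqref{kin1} and \eqref{law} give $\ddt\|k\|^2+c\|V\|^2\lesssim\e^2(\|k\|^2+\cN)$. Fix $B$. By \eqref{crude}, $\|k\|^2+\int_0^t\|V\|^2\le C_{B,\Gamma_0}\e$ for $t\le\min\{T,B\e^{-2}\}$. In the original variables the curve therefore stays bounded in $H^2$ and moves by $O(\e)$ in $L^2$. So it converges to $\Gamma_0$ in $C^1$, and Lemma~\ref{noexit} excludes both exits.
\end{proof}

\begin{remark}
For a smooth base curve, the interfaces of \cite{CP1} have bounded curvature and satisfy the initial condition in (c), because of their Fourier cutoff. Their profiles differ from $\Phi_\Gamma$ by $O(\e^{5/2})$ in $\Hin$. The data of \cite{CP1} are thus the case $r_0=O(\e^{5/2})$. Our curves $\Gamma(t)$ are not the projected curves used there.
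\end{remark}

\section{Stability up to self-contact}\label{s:contact}

Let $\Gamma^0$ be a fixed interface with $|\Gamma^0|\ge L_*$. Let $\Gamma^{\rm cs}(\varsigma)$ be its curve shortening flow, with normal velocity $\kappa$. By \cite{G}, this flow stays smooth and embedded until it shrinks to a point. By the comparison principle it also avoids its periodic translates. Let $\varsigma_*$ be the time at which its length is $L_*$.

Let $\Gamma^{\rm el}(\tau)$ be the length-preserving elastic flow starting from $\Gamma^{\rm cs}(\varsigma_*)$. Its normal velocity is
\begin{equation}\label{el}
-\kappa_{ss}-\tfrac12\kappa^3+\lambda(\tau)\kappa ,
\end{equation}
where $\lambda$ keeps the length constant. By \cite{DKS}, this flow is smooth for all time, and along a sequence of times it converges smoothly, up to translation, to an elastica. A closed planar elastica of rotation number $\pm1$ is a circle (see \cite[Remark 1.2]{MMR}), so $\|\kappa\|^2$ decreases to $4\pi^2/L_*$. Let $\tau_*\in(0,\infty]$ be the first time at which $\Gamma^{\rm el}$ is not embedded in $\Omega$.

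\begin{thm}\label{contact}
In Theorem~\ref{main}, suppose that $\Gamma_0\to\Gamma^0$ in $C^6$ as $\e\to0$, and that $|\Gamma_0|\ge L_*-A_0\e^{1/2}$ for some $A_0$. Then the following hold for small $\e$, with constants that also depend on $\Gamma^0$ and $A_0$.
\begin{enumerate}
\item[(a)] On all of $[0,T)$ we have $\|\kappa\|\le C$ and
\[
\|u(t)-\Phi_{\Gamma(t)}\|_{\Hin}\le C\big(e^{-c\e^2t}r_0+\e^{5/2}\big).
\]
If $T<\infty$, then $\gap(\Gamma(T))=5\e\log^2\e$.
\item[(b)] For each $t'\ge0$, $\Gamma(\e^{-3}t')\to\Gamma^{\rm cs}(\varsigma(t'))$ in $C^1$, where $\varsigma(0)=0$ and $d\varsigma/dt'=c_*(|\Gamma^{\rm cs}(\varsigma)|-L_*)$.
\item[(c)] We have $\liminf\e^4T\ge\tau_*$, and $\Gamma(\e^{-4}\tau)\to\Gamma^{\rm el}(\tau)$ in $C^1$, locally uniformly for $\tau\in(0,\tau_*)$.
\item[(d)] If $\tau_*=\infty$ and $L_*<\pi D$, then $T=\infty$. For each $\eta>0$ there is $\tau_\eta$ such that, for small $\e$ and all $t\ge\tau_\eta\e^{-4}$, the curvature is within $\eta$ of its mean in $L^2$.
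\end{enumerate}
\end{thm}
\begin{proof}
In the original space variables and the time $\tau=\e^4t$, \eqref{law} is the normal velocity $\mathsf v_0+f$, where
\[
\mathsf v_0=\mob(\lambda\kappa-\mathsf w),\quad\mathsf w=\kappa_{ss}+\tfrac12\kappa^3,\quad\lambda=\frac P{\e^2}=\frac{c_*d}\e+O(1),\quad f=\frac H{\e^2}.
\]
As long as $\|\kappa\|\le A$, \eqref{fine} gives
\begin{equation}\label{force}
\int_0^\tau\|f\|^2\,d\tau'=\e\int_0^t\|H\|^2\,dt'\le C+C_A\tau .
\end{equation}
We argue along subsequences of $\e\to0$. This suffices because the limits are unique.

\emph{Step 1: curve shortening.} If $\lambda(0)\le\e^{-1/2}$, put $t_a=0$. Otherwise introduce the time $\varsigma$ by $d\varsigma=\mob\lambda\,d\tau$. Let $t_a$ be the first time at which $\lambda=\e^{-1/2}$, or $\|\kappa\|=A$, or $\varsigma=\varsigma_*+1$, or $t=T$. The constant $A$ is chosen below. Then $\e^4t_a\lesssim\e^{1/2}$.

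In the time $\varsigma$ the normal velocity is $\kappa+g$, with $g=(f/\mob-\mathsf w)/\lambda$. From \eqref{kin1} and $\|\kappa\|_{L^4}^4\lesssim\|\kappa\|^3\|\kappa\|_{H^1}$ we obtain
\[
\frac d{d\varsigma}\|\kappa\|^2+\|\kappa_s\|^2+\lambda^{-1}\|\mathsf w\|^2\lesssim1+\|\kappa\|^6+\lambda^{-1}\|f\|^2 .
\]
With \eqref{force}, and with $C$ independent of $A$, this gives
\begin{equation}\label{cs}
\|\kappa\|^2+\int\big(\|\kappa_s\|^2+\lambda^{-1}\|\mathsf w\|^2\big)d\varsigma\le C+C\int\|\kappa\|^6d\varsigma+C_A\e^{1/2}.
\end{equation}
Hence $\int\|g\|^2d\varsigma\le C_A\e^{1/2}$, and the parameterizations are bounded in $L^\infty H^2\cap L^2H^3\cap H^1L^2$. By the Aubin--Lions lemma they converge in $C^0C^1$ and in $L^2H^2$ to a curve with normal velocity $\kappa$. (Compare \cite{BMN} for limits of this kind.) Locally the limit is a graph solving $h_\varsigma=h_{xx}/(1+h_x^2)$ with $h_x$ H\"older continuous. By Schauder theory it is smooth, so it is $\Gamma^{\rm cs}$.

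The limit has length at least $L_*$, so the limiting stopping time is at most $\varsigma_*$. Lemma~\ref{noexit} excludes $t_a=T$. The integral $\int\|\kappa\|^6d\varsigma$ converges to its value for $\Gamma^{\rm cs}$, so \eqref{cs} excludes $\|\kappa\|=A$ when $A$ is large. Therefore $\lambda(t_a)=\e^{-1/2}$. In either case we now have
\[
|d(t_a)|\lesssim\e^{1/2},\qquad\cE(t_a)\lesssim\e,\qquad\Gamma(t_a)\to\Gamma^{\rm cs}(\varsigma_*)\ \text{in }C^1 .
\]

\emph{Step 2: proof of} (a). By \eqref{dredE} and \eqref{crude}, $\cE\lesssim\e$ up to the time $t_a+\e^{-3/2}$. From then on $\rho^2\lesssim\e$, so Lemma~\ref{energy} and the decay of $E$ give $\cE\lesssim\e$ up to $T$. Thus $\|\kappa\|\le C$. Theorem~\ref{main}(c) gives the estimate in (a), and Lemma~\ref{noexit} excludes the exit through curvature.

\emph{Step 3: the elastic flow.} Fix $\tau_1<\tau_*$, and work on $t_a\le t\le\min\{T,\tau_1\e^{-4}\}$. Constants may now depend on $\tau_1$. By \eqref{dredE} and \eqref{force}, $\int\|\mathsf v_0\|^2d\tau\le C$. Let $\tilde\gamma$ be the position relative to the centroid. Dilation of the curve gives
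\[
\int\kappa\,\tilde\gamma\cdot n=-|\Gamma|,\qquad\int\mathsf w\,\tilde\gamma\cdot n=-\tfrac12\|\kappa\|^2 .
\]
Testing $\mathsf v_0$ with $\tilde\gamma\cdot n$ thus yields $|\lambda|\lesssim1+\|\mathsf v_0\|$. Since $\|\kappa^3\|\lesssim1+\|\kappa_{ss}\|^{1/2}$, we conclude that
\begin{equation}\label{L2H4}
\int\big(\lambda^2+\|\kappa_{ss}\|^2\big)d\tau\le C,\qquad\text{so}\qquad\int\Theta_2^2\,dt\le C\e .
\end{equation}

By \eqref{bddE}, the right side of \eqref{Nbar} with $\bar\omega=\e^{1/2}$ is $O(\e^5+\Theta_2^2)$. Integrate \eqref{Nbar} from the time $t_a+\e^{-3}$. From that time on $\bar\cN\lesssim\e^3$ by \eqref{fine}, so the $O(\e^{-2})$ possible resets contribute $O(\e)$. We get $\int\|f\|^2d\tau\lesssim\e$ outside a $\tau$-interval of length $\e$. With \eqref{force}, $f\to0$ in $L^1L^2$.

The parameterizations are bounded in $L^\infty H^2\cap L^2H^4\cap H^1L^2$. They converge in $C^0C^1$ and $L^2H^3$, while $\lambda$ converges weakly in $L^2$. The limit has length $L_*$, since $d^2\lesssim\e$, and it has normal velocity \eqref{el}. By Lemma~\ref{unique} it is $\Gamma^{\rm el}$. Lemma~\ref{noexit} then gives $T>\tau_1\e^{-4}$, which proves (c).

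If $|\Gamma^0|>L_*$, part (b) follows from Step 1, because $d\varsigma/dt=\e^3(c_*d+O(\e))$. If $|\Gamma^0|=L_*$, it follows from the uniform convergence in Steps 1 and 3.

\emph{Step 4: proof of} (d). Given $\eta$, choose $\tau_1$ so that $\|\kappa\|^2<4\pi^2/L_*+\eta^2/4$ on $\Gamma^{\rm el}(\tau_1)$. By the convergence in $L^2H^3$ and \eqref{L2H4}, there is a time with $\tau\in[\tau_1,\tau_1+1]$ at which $\|\kappa\|^2\le4\pi^2/L_*+\eta^2/2$ and $|\lambda|\le C$. At that time $d=O(\e)$, and from then on $\rho^2\lesssim\e^3$. By Lemma~\ref{energy}, $\cE$ can later increase by at most $O(\e^{3/2})$. By \eqref{redE}, with $\bar\kappa$ the mean of $\kappa$,
\[
\|\kappa-\bar\kappa\|^2=\|\kappa\|^2-4\pi^2/|\Gamma|\le\eta^2
\]
at all later times. For small $\eta$ the curve is then $C^1$-close to a circle of diameter $L_*/\pi<D$, and Lemma~\ref{noexit} gives $T=\infty$.
\end{proof}

\begin{remark}
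By \cite[Theorem 1.1]{MMR}, the flow \eqref{el} of an embedded plane curve stays embedded if $|\Gamma|\int\kappa^2\,ds\le C_{2T}\approx146.6$. A circle has the value $4\pi^2\approx39.5$. Thus part (d) applies whenever $\Gamma^{\rm cs}(\varsigma_*)$ satisfies this bound and $L_*<2D$. The same theorem shows that $\tau_*$ can be finite just above the threshold.
\end{remark}

\section{Optimality of the radius}\label{s:sharp}

A micelle in the bulk has $\Hin$ norm of order $\e$, and it does not dissolve on the time scale $\e^{-1}$. It follows that the radius $\delta\e$ in Theorem~\ref{main} cannot be replaced by $A\e$ for large $A$.

\begin{prop}\label{sharp}
Let $\Gamma_0$ be a fixed interface of length $L_*$. There are $A>0$ and data $u_0$ of mass $\e M_0$, with $\|u_0-\Phi_{\Gamma_0}\|_{\Hin}\le A\e$, such that for every $B$ and all small $\e$,
\[
\dist_{\Hin}(u(t),\mathcal M)\ge\e/A\qquad(0\le t\le B/\e).
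\]
\end{prop}
\begin{proof}
Constants may depend on $\Gamma_0$. Since $W''(0)>0>W(b_+)$, the equation $\Delta U_m=W'(U_m)$ on $\R^2$ has an exponentially decaying radial solution with $0<U_m<b_+$. This follows from \cite{BGK}, applied with $W'$ set to zero above $b_+$, and the maximum principle. Pohozaev's identity gives $\int W(U_m)=0$.

Center $U_m$ at a point $x_0\in\T$ at distance $\gtrsim\e^{-1}$ from the curve, and cut it off at radius $R$. Put $\Phi=\Phi_{\Gamma_0}$, $u_0=\Phi+\Pi_0U_m$, $v=u-\Phi$ and $\tilde\mu=\mu(u)-\mu(\Phi)$. Initially $\|v\|_{H^2}\lesssim1$ and $\|\tilde\mu\|\lesssim\e$.

Suppose that $-1\le u\le b_++1$ up to time $t$. Then $\|v\|_{H^2}\lesssim\|\tilde\mu\|+\|v\|$. Since $\|\mu(\Phi)\|_\infty+\|F(\Phi)-F^\infty\|\lesssim\e$, expanding the energy gives
\[
E(u)-E(\Phi)=\tfrac12\|\tilde\mu\|^2+O\big(\e\|v\|+\e\|v\|_{H^1}^2\big).
\]
Hence $\|\tilde\mu\|^2+\int_0^t\|u_t\|^2\lesssim\e(1+\|v(t)\|^2)$. By Cauchy--Schwarz, $1+\|v\|$ at most doubles on each time interval of length $c/\e$. So for $t\le B/\e$,
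\begin{equation}\label{mic}
\|v\|_{H^2}\le C_B,\qquad\|\tilde\mu\|^2+\int_0^t\|u_t\|^2\le C_B\e .
\end{equation}
The values $-1$ and $b_++1$ are not reached in this time when $\e$ is small. Otherwise a local limit as $\e\to0$ would solve $\Delta u=W'(u)$ with a maximum where $W'>0$ or a minimum where $W'<0$.

Let $\chi_1=\chi(\e^{1/2}|x-x_0|)$ and $I(t)=\int\chi_1(\frac12|\nabla u|^2+W(u))$. On the support of $\chi_1$ the function $\Phi$ is a constant of size $O(\e)$. Therefore
\[
|\dot I|=\Big|\int(\chi_1\mu(u)-\nabla\chi_1\cdot\nabla v)u_t\Big|\le C_B\e^{1/2}\|u_t\| .
\]
By \eqref{mic}, $I(t)=\frac12\|\nabla U_m\|^2+o(1)$ for $t\le B/\e$.

Suppose now that $\|u(t)-\Phi_\Gamma\|_{H^2}=\eta\le1$ for some $\Gamma\in\cG$. Then $\|\Phi_\Gamma-\Phi\|\le C_B$. If $\Gamma$ came within $3\e^{-1/2}$ of $x_0$, an arc of length $\e^{-1/2}$ would force $\|\Phi_\Gamma-\Phi\|^2\gtrsim\e^{-1/2}$. So $\Phi_\Gamma$ is a constant of size $O(\e)$ on the support of $\chi_1$, and $I(t)\lesssim\eta^2+\e$. This gives $\eta\ge c$, independently of $B$.
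\end{proof}

\section{Appendix}

\begin{lemma}\label{unique}
Let $\gamma\in L^\infty H^2\cap L^2H^4\cap H^1L^2$ be a family of closed curves of length $L_*$, parameterized by arc length, with smooth initial value. Suppose that its normal velocity $\mathsf v$ is given by \eqref{el} with $\lambda\in L^2$, and that its tangential velocity $\tv$ has mean zero. Then $\gamma$ is the smooth length-preserving elastic flow.
\end{lemma}
\begin{proof}
We have $\tv_s=\kappa\mathsf v$ and $\int\kappa\mathsf v=0$. Hence
\[
\lambda\|\kappa\|^2=\tfrac12\|\kappa\|_{L^4}^4-\|\kappa_s\|^2,\qquad\tv=-\kappa\kappa_s+\p_s^{-1}\big(\kappa_s^2-\tfrac12\kappa^4+\lambda\kappa^2\big),
\]
where $\p_s^{-1}$ is the primitive of mean zero. Also $\|\kappa\|^2\ge4\pi^2/L_*$. The tangent angle $\theta$, with $\theta_s=\kappa$, solves
\[
\theta_\tau+\theta_{ssss}=N:=-\tfrac32\kappa^2\kappa_s+\lambda\kappa_s+\kappa\tv .
\]
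Mark the smooth solution with hats. Put $\vartheta=\theta-\hat\theta$ and $b=1+|\lambda|+\|\kappa\|_{H^2}$, so that $b\in L^2$ in time. Since $\|\kappa\|_\infty^3+\|\tv\|\lesssim b$ and $\|\vartheta_s\|_\infty\lesssim\|\vartheta_{ss}\|$, the formulas above give in turn
\[
|\lambda-\hat\lambda|+\|\tv-\hat\tv\|+\|N-\hat N\|\lesssim b\|\vartheta_{ss}\| ,
\]
with constants depending on the two solutions. Testing the difference of the equations with $\vartheta$ yields $\frac d{d\tau}\|\vartheta\|^2\lesssim b^2\|\vartheta\|^2$. So $\vartheta=0$. The two velocities then agree, and so do the curves.
\end{proof}

\end{document}
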